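# Parabolic–Whittaker Koszul duality over ℤ and for arbitrary parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Yun proved parabolic–Whittaker Koszul duality for parabolic subgroups of finite type, with $\overline{\mathbb Q}_\ell$-coefficients and unipotent monodromy. We remove the finite type hypothesis from their theorem. We also prove the duality with integer coefficients and arbitrary monodromy, for every standard parabolic subgroup and in a two-sided form compatible with convolution. This includes the parabolic/bi-Whittaker duality proposed by Eberhardt and Eteve.

## 1. Introduction

### 1.1 Previous results

Let $G\supset B=TU$ be a Kac–Moody group with Weyl group $(W,S)$ and Langlands dual $\check G\supset\check B=\check T\check U$. Call $I\subset S$ *finitary* if $W_I$ is finite.

The Main Theorem of Bezrukavnikov–Yun [BY] gives four equivalences between categories of mixed $\overline{\mathbb Q}_\ell$-complexes. Two concern the full flag variety. The other two identify sheaves on $P_I\backslash G$, for finitary $I$, with Whittaker sheaves for $\check G$. The strongest later results that I know are the following.

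- Achar–Makisumi–Riche–Williamson [AMRW] proved modular versions, including parabolic–Whittaker duality for finitary $I$. Riche–Vay [RV] extended the case $I=\varnothing$ to general Coxeter groups.
- Eberhardt–Eteve [EE1], building on Taylor [Ta], proved *universal* Koszul duality for $I=\varnothing$. It identifies $K$-motives on $B\backslash G/B$ with sheaves of abelian groups on $\check U\backslash\check G/\check U$ of arbitrary monodromy.
- In [EE1, §1.8.1] they propose a universal duality between $P_I\backslash G/P_J$, for finitary $I,J$, and bi-Whittaker sheaves. They suggest defining the latter by the Kirillov model of Gaitsgory–Lysenko [Ga, §1.6]. The motivic side is studied in [EE2].

Related work treats parabolic and bi-Whittaker $D$-modules [CD], coherent descriptions of universal Whittaker categories of loop groups [DT], and the Kirillov model for finitary $I$ [Sa, CHS].

### 1.2 New results

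For Theorem A, let $G$ be a complex simply connected Kac–Moody group with any generalized Cartan matrix. Precisely, the simple roots $\alpha_s$ are linearly independent in the character lattice $X$, and the simple coroots are part of a basis of $X^\vee$. Put $R=\mathbb Z[X]$. We compare the following categories, defined in §§3–5.

| $K$-motives | Sheaves of abelian groups |
|---|---|
| $\mathcal K_I$, on $P_I\backslash G/B$ | $\mathcal W_I$, monodromic $I$-Whittaker sheaves on $\check G/\check U$ |
| $\mathcal K_I^\circ$, on $P_I\backslash G$ | $\mathcal W_I^\circ$, $I$-Whittaker sheaves on $\check G/\check B$ |
| $\mathcal K_{I,J}$, on $P_I\backslash G/P_J$ | $\mathcal W_{I,J}$, monodromic $(I,J)$-bi-Whittaker sheaves on $\check G$ |

**Theorem A.** *Let $I\subset S$ be any subset.*

1. *There are equivalences $\mathcal K_I\simeq K^b(\mathcal S_I)\simeq\mathcal W_I$, where $\mathcal S_I$ is the explicit additive category of §2.2. They are monoidal for $I=\varnothing$, and in general are equivalences of right module categories. Standard, costandard and Bott–Samelson objects correspond.*
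2. *There is an equivalence $\mathcal K_I^\circ\simeq\mathcal W_I^\circ$.*
3. *For every finitary $J$ there is an equivalence $\mathcal K_{I,J}\simeq\mathcal W_{I,J}$. These equivalences respect convolution. In particular $\mathcal K_{J,J}\simeq\mathcal W_{J,J}$ is monoidal.*

The second theorem is in the original setting of [BY], over $\mathbb F_q$. Its Whittaker categories $\widehat{\mathscr M}_I$ (free-monodromic, on $\check G/\check U$) and $\mathscr D_I$ (on $\check G/\check B$) are defined in §6. For finitary $I$ they are those of [BY].

**Theorem B.** *For every subset $I\subset S$ there are triangulated equivalences*
$$\Phi_I:D^b_m(P_I\backslash G/B)\xrightarrow{\sim}\widehat{\mathscr M}_I,\qquad \Psi_I:D^b_m(P_I\backslash G/U)\xrightarrow{\sim}\mathscr D_I .$$
*They preserve standard and costandard objects, send Bott–Samelson complexes to tilting objects, and turn $[1](1/2)$ into $(-1/2)$. The functor $\Phi_I$ intertwines right convolution.*

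Thus the four equivalences of [BY] exist with no hypothesis on the parabolic subgroup. A new example is the parabolic of type $E_9$ in $E_{10}$.

To my knowledge, Theorem A is new apart from the Borel case $I=J=\varnothing$, and Theorem B is new for all non-finitary $I$. Theorem A is ungraded, like [EE1], and assumes slightly more about the root datum than [EE1] does. We do not treat two non-finitary subsets at once.

The proof in [BY] compares two coalgebras in the Hecke category, one of which is the constant sheaf on $P_I/B$. For infinite $W_I$ neither belongs to the Hecke category, and every nonzero Whittaker sheaf has infinite-dimensional support. We instead embed morphism spaces for $I$ into those for $S$, where both categories are simply $\operatorname{Perf}(R)$.

**Conventions.** We work with stable ∞-categories. Except in §6, "generated" allows shifts, cones and retracts. We write $\operatorname{Map}$ for mapping spectra and $\operatorname{Hom}^\bullet$ for the sum of all $\operatorname{Hom}(-,-[i])$. Convolution, often written by juxtaposition, gets its associativity from the six operations as usual. The set of minimal representatives of $W_I\backslash W$ is ${}^IW$.

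## 2. Modules over the Hecke category

### 2.1 Input from the Borel case

Let $\mathcal H$ be either of the two Hecke categories of [EE1]:
$$\mathcal K_\varnothing=DK_r(B\backslash G/B)_{\rm l.c.},\qquad \mathcal W_\varnothing=D_c(\check U\backslash\check G/\check U)_{\rm mon}.$$
The second consists of complexes supported on finitely many Bruhat cells and locally constant on them, with stalks perfect over $R=\mathbb Z[\pi_1\check T]$. Put $a_s=1-e^{\alpha_s}$. We use these facts from [EE1, §§4, 6] and [Ta].

**(H1)** The unit satisfies $\operatorname{Hom}^\bullet(\mathbf 1,\mathbf 1)=R$, so $R$ acts on each object from both sides. There are standard and costandard objects $\Delta_w,\nabla_w$, which are $!$- and $*$-extensions from the cell of $w$. Either family generates $\mathcal H$, and both multiply along reduced words. The inverse of $\Delta_w$ is $\nabla_{w^{-1}}$. On $\Delta_w$ and $\nabla_w$, the right action of $r$ is the left action of $w(r)$.

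**(H2)** For $s\in S$ there is an object $E_s$ with triangles
$$\Delta_s\to E_s\to\mathbf 1,\qquad \mathbf 1\to E_s\to\nabla_s .$$
The composite $\mathbf 1\to E_s\to\mathbf 1$ is $a_s$ up to a unit.

Here $E_s$ is the constant motive on $P_s$, respectively the rank one tilting sheaf. For a word $\underline w=(s_1,\dots,s_k)$ put $E_{\underline w}=E_{s_1}\cdots E_{s_k}$. These Bott–Samelson objects generate $\mathcal H$.

Since invertible objects generate $\mathcal H$, every object $F$ has duals. We write $\mathrm{coev}:\mathbf 1\to FF^\vee$ and $\mathrm{ev}:F^\vee F\to\mathbf 1$.

Let $\mathcal H_I$ be the monoidal subcategory of objects supported on the parabolic subgroup of type $I$. Its inclusion has an exact right adjoint $F\mapsto F_I$, given by $!$-restriction. This functor fixes $\nabla_w$ for $w\in W_I$ and kills the other $\nabla_w$.

Call $F$ *good* if it is a finite iterated extension of objects $\nabla_w$, without shifts. The object $\nabla_wE_s$ is good: use the second triangle of (H2) if $ws>w$, and the first if $ws<w$. Dualizing (H2) gives triangles of the same form for $E_s^\vee$. Hence all objects $E_{\underline w}E_{\underline v}^\vee$ are good. The same argument shows that $E_{\underline w}$ is an iterated extension of standard objects.

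### 2.2 The algebraic model

Let $R_w$ be the bimodule $R$ with $m\cdot r=w(r)m$, and let $\mathfrak p_w\subset R\otimes R$ be its annihilator. Since $W$ acts faithfully on $X$, these prime ideals are pairwise incomparable. By [EE1, §2.5],
$$B_s:=R\otimes_{R^s}R\cong\{(x,y)\in R\oplus R_s: x\equiv y \bmod a_s\}.\tag{1}$$
Let $B_{\underline w}$ be the tensor product along a word. Any such bimodule $M$ has a decomposition
$$M\otimes_R\operatorname{Frac}R=\bigoplus_{w\in W} M^w,\qquad M^w=\{m: mr=w(r)m\text{ for all }r\in R\}.$$
Define $\operatorname{Hom}^I(M,N)$ to be the set of right $R$-linear maps $f:M\to N$ such that
$$f(M^w)\subset\bigoplus_{u\in W_I}N^{uw}\qquad\text{for all }w\in W.$$

Let $\mathcal S_I$ be the idempotent complete additive hull of the category with objects $B_{\underline w}$ and these morphisms. Then $\mathcal S_\varnothing$ is the category of $K$-theory Soergel bimodules, and it acts on $\mathcal S_I$ on the right. The idea of recording the generic decomposition by cosets is Abe's [Ab], who used it for finitary $I$.

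### 2.3 A recognition theorem

**Proposition 2.1.** *Let $\mathcal M_I$, for $I\subset S$, be idempotent complete right $\mathcal H$-modules with objects $\delta_I$. Suppose $(\mathcal M_\varnothing,\delta_\varnothing)=(\mathcal H,\mathbf 1)$, and write $n=\delta_S$. Assume:*

- **(P1)** *$\delta_I\mathcal H$ generates $\mathcal M_I$, and $n$ alone generates $\mathcal M_S$.*
- **(P2)** *The action of $\operatorname{End}(\mathbf 1)$ gives $R\cong\operatorname{Hom}^\bullet(n,n)$.*
- **(P3)** *The full subcategories $\delta_I\mathcal H_I$ and $n\mathcal H_I$ are equivalent as $\mathcal H_I$-modules, with $\delta_I$ corresponding to $n$.*
- **(P4)** *$\operatorname{Hom}^\bullet(\delta_I\Delta_w,\delta_I)=0$ for $w\notin W_I$.*

*Then there are isomorphisms*
$$\operatorname{Hom}^\bullet(\delta_IE_{\underline v},\delta_IE_{\underline w})\cong\operatorname{Hom}^I(B_{\underline v},B_{\underline w}),\tag{2}$$
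*with the right side in degree $0$, compatible with composition and convolution. They induce a monoidal equivalence $\mathcal H\simeq K^b(\mathcal S_\varnothing)$ and module equivalences $\mathcal M_I\simeq K^b(\mathcal S_I)$. The object $\Delta_s$ goes to the fibre of the multiplication map $B_s\to R$.*

For $I=\varnothing$, condition (P3) follows from (P2), and (P4) holds by support.

*Proof.* Put $\Gamma_I(F)=\operatorname{Hom}^\bullet(\delta_I,\delta_IF)$ and $\Gamma=\Gamma_S$. These are $R$-bimodules by functoriality in $F$. The right action agrees with precomposition by endomorphisms of $\delta_I$. There is an associative unital product
$$\Gamma_I(F)\otimes_R\Gamma_I(F')\to\Gamma_I(FF'),\qquad a\cdot b=(a*F')\circ b.\tag{3}$$

**Step 1: the case $I=S$.** By (P1) and (P2), $\mathcal M_S\simeq\operatorname{Perf}(R)$ with $n\mapsto R$.

Since $\nabla_s$ is invertible, the perfect complex $n\nabla_s$ has endomorphism ring $R$ and no self-extensions in nonzero degrees. Over a local ring, a minimal complex with extreme degrees $a\le b$ has a nonzero self-extension of degree $b-a$. So $n\nabla_s$ is a shifted projective module. Its endomorphism ring is commutative and $\operatorname{Pic}R=0$. Therefore $n\nabla_s\cong n[k]$ and $n\Delta_s\cong n[-k]$ for some $k$.

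The composites $\Delta_s\to E_s\to\nabla_s$ and $\mathbf 1\to E_s\to\mathbf 1$ have the same cone, namely the cone of $\Delta_s\oplus\mathbf 1\to E_s$. Thus some map $R[-k]\to R[k]$ has the torsion module $R/a_s$ as its cone. This forces $k=0$.

It follows that $n\nabla_w\cong n\cong n\Delta_w$ and $\Gamma(\nabla_w)\cong R_w\cong\Gamma(\Delta_w)$. If $F$ is good, then $nF$ is a finite direct sum of copies of $n$. In that case (3) is an isomorphism for $I=S$, and
$$\operatorname{Hom}^\bullet(nF,nF')=\operatorname{Hom}_{\text{right }R}(\Gamma F,\Gamma F').\tag{4}$$

By (H2), $\Gamma(E_s)$ surjects onto $R$ and onto $R_s$. The kernel of the second map is sent isomorphically to $a_sR$ by the first. Hence $\Gamma(E_s)$ embeds in $R\oplus R_s$ as the fibre product along an isomorphism of $R/a_s$ with a quotient of $R_s$. Comparing annihilators, that quotient is $R_s/a_s$. The isomorphism is therefore multiplication by a unit of $R/a_s=\mathbb Z[X/\mathbb Z\alpha_s]$.

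Since $\langle\alpha_s,\alpha_s^\vee\rangle=2$, the group $X/\mathbb Z\alpha_s$ is $\mathbb Z^m$ or $\mathbb Z/2\times\mathbb Z^m$. Every unit of its group ring is plus or minus a group element. In the second case this holds because the ring consists of pairs of Laurent polynomials congruent modulo $2$. So our unit lifts to $R^\times$. Rescaling $R_s$ and using (1), we get $\Gamma(E_s)\cong B_s$, with $E_s\to\mathbf 1$ inducing multiplication. By (3), $\Gamma(E_{\underline w})\cong B_{\underline w}$.

**Step 2: a functor from $I$ to $S$.** For $w\notin W_I$, condition (P4) gives
$$\Gamma_I(\nabla_w)=\operatorname{Hom}^\bullet(\delta_I\Delta_{w^{-1}},\delta_I)=0.$$
Hence $\Gamma_I(F_I)\to\Gamma_I(F)$ is an isomorphism for all $F$. Using (P3), define
$$\theta:\Gamma_I(F)\xleftarrow{\sim}\Gamma_I(F_I)\cong\Gamma(F_I)\longrightarrow\Gamma(F).$$
This is natural in $F$ and preserves the unit. It also preserves (3). Indeed, this holds on $\mathcal H_I$ by (P3), and follows in general from naturality for $F_IF'_I\to FF'$.

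By duality, morphisms $f:\delta_IF\to\delta_IF'$ correspond to elements
$$\hat f=(f*F^\vee)\circ(\delta_I*\mathrm{coev})\in\Gamma_I(F'F^\vee).$$
Let $g:\delta_IF'\to\delta_IF''$, and let $h:Z\to Z'$ be a morphism of $\mathcal H$ with transpose $\hat h:\mathbf 1\to Z'Z^\vee$. The duality identities give
$$\widehat{\mathrm{id}}=\Gamma_I(\mathrm{coev})(1),\qquad \widehat{g\circ f}=\Gamma_I(F''*\mathrm{ev}*F^\vee)(\hat g\cdot\hat f),$$
$$\widehat{f*h}=\Gamma_I(F'*\hat h*F^\vee)(\hat f).$$
These formulas involve only functoriality and (3). Therefore $\theta$ induces maps
$$\operatorname{Hom}^\bullet(\delta_IF,\delta_IF')\to\operatorname{Hom}^\bullet(nF,nF')\tag{5}$$
that respect identities, composition and right convolution.

**Step 3: the image.** Let $Z$ be good. Then $Z_I$ is an iterated extension of objects $\nabla_u$ with $u\in W_I$. The cone of $Z_I\to Z$ is an iterated extension of objects $\nabla_w$ with $w\notin W_I$.

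By Step 1, $\theta:\Gamma_I(Z)\to\Gamma(Z)$ is injective. Its image is filtered by bimodules $R_u$ with $u\in W_I$, and its cokernel by bimodules $R_w$ with $w\notin W_I$. As the $\mathfrak p_w$ are incomparable primes, the image consists exactly of the elements killed by some finite product of ideals $\mathfrak p_u$ with $u\in W_I$.

Take $Z=E_{\underline w}E_{\underline v}^\vee$, $M=B_{\underline v}$ and $N=B_{\underline w}$. By (4), $\Gamma(Z)$ is the bimodule of right linear maps $f:M\to N$, with $(rfr')(x)=rf(r'x)$. Over $\operatorname{Frac}R$, write $f=\sum_{u\in W}f_u$ with $f_u(M^y)\subset N^{uy}$ for all $y$. For $x\in M^y$,
$$f_u(r'x)=f_u(x)\,y^{-1}(r')=u(r')f_u(x).$$
Thus a nonzero $f_u$ has annihilator $\mathfrak p_u$. So $f$ lies in the image of (5) if and only if $f_u=0$ for all $u\notin W_I$. This proves (2).

**Step 4: passage to complexes.** Suppose an idempotent complete stable category is generated by a full additive subcategory $\mathcal P$ that is closed under retracts and has no morphisms in nonzero degrees. Then it is the stable envelope $K^b(\mathcal P)$ of $\mathcal P$. The stable envelope respects tensor products, and hence monoidal and module structures [Bo, Ao]. Apply this to the retracts of finite sums of the $\delta_IE_{\underline w}$, using (P1) and (2). ∎

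## 3. The motivic side

We use reduced $K$-motives $DK_r$ as in [Eb, §2] and [EE1, §3]. They have six operations, with $f_!,f^!$ defined for representable maps. They satisfy base change, localization and homotopy invariance, and $f^!\cong f^*$ for smooth representable $f$. On a smooth stack, $\operatorname{End}(1)=K_0$. On a point and on $\mathrm{pt}/B$, the ring $\operatorname{Hom}^\bullet(1,1)$ is $\mathbb Z$ and $R$ respectively.

Let $Y_I=P_I\backslash G$. This is an ind-projective variety for every $I$, with Schubert cells $j_d$ indexed by $d\in{}^IW$. Motives on it are taken to have finite-dimensional support. Let
$$\mathcal K_I\subset DK_r(Y_I/B),\qquad\mathcal K_I^\circ\subset DK_r(Y_I)$$
be generated by the objects $j_{d!}1$. Let $\delta_I\in\mathcal K_I$ be the unit motive of the base point.

**Proposition 3.1.** *The pairs $(\mathcal K_I,\delta_I)$ satisfy (P1)–(P4).*

*Proof.* The functor $\delta_I*-$ is direct image along $Y_\varnothing\to Y_I$, which is proper on supports. For $d\in{}^IW$ this map is an isomorphism on the cell of $d$. Hence
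$$\delta_I\Delta_d=j_{d!}1,\qquad\delta_I\nabla_d=j_{d*}1.\tag{6}$$
For $s\in I$, the cell of $s$ is an affine line mapping to the base point, so $\delta_I\Delta_s\cong\delta_I$. Thus $\delta_I\Delta_{ud}\cong j_{d!}1$ for $u\in W_I$. This shows that $\mathcal K_I$ is the module generated by $\delta_I$, and it gives (P4).

Since $Y_S$ is a point, (P1) and (P2) follow. The base point of $Y_I$ is fixed by $P_I$. So direct image from it is a fully faithful $\mathcal H_I$-linear functor $\mathcal K_S\to\mathcal K_I$, which gives (P3). ∎

## 4. Whittaker sheaves for an arbitrary subset

In §§4.1–4.2, and in the Whittaker parts of §5, we drop the checks and write $G,B,T,U$ for the dual groups.

### 4.1 Definitions

We use the standard structure theory of Kac–Moody groups [Ku, Chs. VI–VII; EE1, §2]. Write $P_I=U^I\rtimes L_I$. Let $U_I^-\subset L_I$ be the negative unipotent ind-group, and put $V_I=U^IU_I^-$.

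For $d\in{}^IW$, multiplication identifies $P_I\times^BBdB$ with $P_IdB$. The Birkhoff decomposition of $L_I$ gives
$$P_IdB=\bigsqcup_{u\in W_I}V_IudB.$$
The piece $u=e$ is open, and
$$V_IdB/U\cong U_I^-\times U_d\times T,\qquad (v,b,t)\mapsto vb\dot d\,tU.\tag{7}$$
Here $U_d=U\cap dU_S^-d^{-1}$ is an affine space contained in $U^I$.

Let $x_s:\mathbb A^1\to U_S^-$ be the negative simple root subgroups. Let $\chi:U_S^-\to\mathbb A^1$ be the additive character with $\chi(x_s(a))=a$, and put $N_I=U_I^-\cap\ker\chi$.

By our hypothesis on the root datum, there is a cocharacter $\gamma\in X=X_*(T)$ pairing to $-1$ with each simple root of the dual group. Conjugation by $\gamma(z)$ multiplies $\chi$ by $z$, and contracts $U_S^-$ to the identity as $z\to0$. In particular, $N_I$ is an increasing union of contractible closed subvarieties.

For a variety $Y$, let $D(Y)$ be the derived category of all sheaves of abelian groups in the analytic topology. For an ind-variety, let $D(Y)$ be the limit of these categories under $*$-restriction to closed subvarieties. These are the $*$-complexes of [BY, §1.4], and they may have infinite-dimensional support.

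Convolution $F*h=m_!(F\tilde\boxtimes h)$ is defined whenever $h$ has finite-dimensional support. We insert no shift, so $\mathbf 1=\exp_!\omega_{\operatorname{Lie}T}$. A complex on $G/U$ is *monodromic* if it is locally constant along the right $T$-orbits. The functor $-*\mathbf 1$ is left adjoint to the inclusion of monodromic complexes. We identify locally constant complexes on $T$ with $D(R)$, so that $\mathbf 1$ corresponds to $R$.

**Definition.** Let $I\ne\varnothing$, and let $Y$ be $G/U$, $G/B$, or the space $G/Q$ of §5. Then $\operatorname{Kir}_I(Y)$ is the full subcategory of $\gamma(\mathbb G_m)$-equivariant complexes $F$ such that:

- $F$ is equivariant for the contractible groups $U^I$ and $N_I$, meaning that its pullbacks by the action and by the projection are isomorphic;
- for all $s\in I$ and $y\in Y$, the pullback of $F$ along $a\mapsto x_s(a)y$ has $R\Gamma_c(\mathbb A^1,-)=0$.

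For $I=\varnothing$, we take $U$-equivariant complexes. For finitary $I$, this is the usual $!$-Kirillov model [Ga, Sa]. Both conditions are preserved by right convolution, by base change.

Fix $s\in I$ and put $u_1=x_s(1)$. For monodromic $F\in\operatorname{Kir}_I(G/U)$ and $d\in{}^IW$, let $F_d\in D(R)$ be the restriction of $F$ to $u_1\dot d\,T$. By $N_I$-equivariance, the choice of $s$ is immaterial.

Let $\mathcal W_I$ consist of those $F$ for which all $F_d$ are perfect and almost all are zero. Define $\mathcal W_I^\circ\subset\operatorname{Kir}_I(G/B)$ in the same way, with stalks $F_d\in D(\mathbb Z)$.

### 4.2 The Whittaker module

Let $\mathcal N_d$ be the category of monodromic objects of $\operatorname{Kir}_I(G/U)$ whose stalks vanish outside $P_IdB/U$.

**Lemma 4.1.** *The functors $F\mapsto F_d:\mathcal N_d\to D(R)$ and $-*\Delta_d:\mathcal N_e\to\mathcal N_d$ are equivalences. The first statement also holds on $G/B$, with $\mathbb Z$ in place of $R$.*

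*Proof.* Let $F\in\mathcal N_d$ and $e\ne u\in W_I$. Choose $s'\in I$ with $s'u<u$. Then $x_{s'}(\mathbb A^1)$ fixes every point $y=\dot u\dot d\,tU$. The vanishing condition gives $F_y[-2]=0$. Also $V_Iy=U^IN_Iy$, so $F$ vanishes on this orbit. Thus $F$ is extended by zero from (7).

In the coordinates (7), put $q(v,b,t)=(\chi(v),t)\in\mathbb A^1\times T$. This is a trivial fibration with fibre $N_I\times U_d$, and it is invariant under $U^I$ and $N_I$. It is $\mathbb G_m$-equivariant for the action
$$z(a,t)=\big(za,\,(d^{-1}\gamma)(z)\,t\big).$$
The fibre is an increasing union of contractible varieties, so $q^*$ is fully faithful. By descent it remains so on $\mathbb G_m$-equivariant categories.

The image of $q^*$ consists of the $U^I$- and $N_I$-equivariant objects. Indeed, $N_I$-equivariance removes the coordinate in $N_I$. Then $U^I$-equivariance removes $b$, because $x_s(a)\,b\,x_s(-a)\in U^I$.

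We are reduced to equivariant, $T$-monodromic complexes $F'$ on $\mathbb A^1\times T$ with $\mathrm{pr}_{T!}F'=0$. Such complexes are conic in the first variable. Hence $\mathrm{pr}_{T!}F'=i^!F'$ for the zero section $i$ [KS, Prop. 3.7.5]. The vanishing therefore says that $F'$ is the $*$-extension of its restriction to $\mathbb G_m\times T$. By equivariance, this restriction amounts to an arbitrary locally constant complex on $\{1\}\times T$, namely $F_d$. On $G/B$ the same proof applies with $T$ omitted.

Finally let $F\in\mathcal N_e$. Then $F\Delta_d\in\mathcal N_d$. Since $P_I\times^BBdB\cong P_IdB$, the complex $(F\Delta_d)_d$ is the convolution on $T$ of a twist of $F_e$ by $d$ with a shifted free local system. So it is $F_e$ up to that twist and a shift, naturally in $F$. ∎

Let $\delta_I\in\mathcal N_e$ be the object corresponding to $R$. Its convolutions $\delta_I\Delta_d$, $\delta_I\nabla_d$ and $\delta_IE_{\underline w}$ are the standard, costandard and Bott–Samelson Whittaker sheaves.

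**Proposition 4.2.** *The pairs $(\mathcal W_I,\delta_I)$ satisfy (P1)–(P4).*

*Proof.* The union of the double cosets $P_IdB$ with $\ell(d)\le k$ is closed. So every object of $\mathcal W_I$ is a finite iterated extension of its restrictions to double cosets, extended by zero. By Lemma 4.1, the objects $\delta_I\Delta_d$ generate $\mathcal W_I$.

For $u\in W_I$, convolution with $\Delta_u$ is an autoequivalence of $\mathcal N_e\simeq D(R)$. It therefore preserves compact objects, which are the perfect complexes. Hence $\delta_I\Delta_{ud}\in\mathcal W_I$. This shows that $\mathcal W_I$ is the module generated by $\delta_I$. Since ${}^SW=\{e\}$, conditions (P1) and (P2) follow.

Restriction to $P_I/U$, followed by extension by zero, is an $\mathcal H_I$-linear functor $\mathcal W_S\to\mathcal W_I$. Here we use that $N_I\subset N_S$ and that $U^I$ acts trivially on $P_I/U$. This functor commutes with $F\mapsto F_e$, so it is fully faithful by Lemma 4.1. This proves (P3).

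The object $\delta_I$ is a direct image from the closed subspace $P_I/U$. For $w\notin W_I$, the stalks of $\delta_I\Delta_w$ vanish there. This proves (P4). ∎

### 4.3 Proof of Theorem A(1) and A(2)

Part (1) follows from Propositions 2.1, 3.1 and 4.2. On both sides $\Delta_s$ corresponds to the same complex of bimodules. So all $\Delta_w$ and their inverses correspond, and hence so do their convolutions with $\delta_I$.

For part (2), we compute morphisms between the images of the objects $\delta_IE_{\underline w}$ in $\mathcal K_I^\circ$ and $\mathcal W_I^\circ$. These images generate, by (6) and Lemma 4.1.

On the motivic side, $\delta_IE_{\underline w}$ is an iterated extension of objects $j_{d!}1$, and also of objects $j_{d*}1$. The group $\operatorname{Hom}^\bullet(j_{d!}1,j_{d'*}1)$ is zero for $d\ne d'$. For $d=d'$ it is $R$ on $Y_I/B$ and $\mathbb Z$ on $Y_I$. Forgetting equivariance commutes with $j_{d!}$ and $j_{d*}$. Induction on the two filtrations shows that (2) is free over the right copy of $R$, and that the morphisms in $\mathcal K_I^\circ$ are
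$$\operatorname{Hom}^I(B_{\underline v},B_{\underline w})\otimes_R\mathbb Z,\tag{8}$$
in degree zero.

On the Whittaker side, let $\varpi:\check G/\check U\to\check G/\check B$ be the projection. Then $\varpi^!\varpi_!F'=F'*\omega_{\check T}$, and $\omega_{\check T}$ corresponds to the perfect $R$-module $\mathbb Z$. Hence
$$\operatorname{Map}(\varpi_!F,\varpi_!F')=\operatorname{Map}(F,F')\otimes^L_R\mathbb Z.$$
By freeness this again gives (8). On both sides composition is induced from (2). Step 4 of Proposition 2.1 finishes the proof. ∎

## 5. The two-sided duality

### 5.1 Definitions

Put $\mathcal K_{I,\varnothing}=\mathcal K_I$ and $\mathcal W_{I,\varnothing}=\mathcal W_I$. From now on $J$ is finitary and nonempty, and $\delta=\delta_J$.

**Motives.** Let $\pi:Y_I/B\to Y_I/P_J$, a smooth proper map. Let $\mathcal K_{I,J}$ consist of the locally constant motives, that is, the $A\in DK_r(Y_I/P_J)$ with $\pi^*A\in\mathcal K_I$. Put $\epsilon=\pi_*\mathbf 1$ on $B\backslash G/P_J$. Then $F*\epsilon=\pi_*F$ and $A*\delta=\pi^*A$.

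**Sheaves.** Put $Q=U^JN_J\gamma(\mathbb G_m)$ and $Q^+=V_J\gamma(\mathbb G_m)$. Write $p$ for the projection from a quotient by $Q$ to the quotient by $Q^+$, on either side. It is an $\mathbb A^1$-bundle, and
$$\operatorname{Kir}_J(Y)=\ker\big(p_!:D(Q\backslash Y)\to D(Q^+\backslash Y)\big).$$
Since $p_!p^!=\mathrm{id}$, the inclusion of $\ker p_!$ has right adjoint $\Pi=\operatorname{fib}(\mathrm{id}\to p^!p_!)$.

A *bi-Whittaker sheaf* is an object of $\operatorname{Kir}_I(G/Q)$ killed by $p_!$. Let $\epsilon$ be the image of $\delta$ under inversion of $G$, with a shift to be fixed below. Define $\mathcal W_{I,J}$ as the full subcategory of bi-Whittaker sheaves generated by the averages $F*\epsilon$ of monodromic sheaves $F\in\mathcal W_I$. Convolution in the $J$-variable is $!$-convolution over $Q$.

### 5.2 An adjunction

Let $\mathcal C$ stand for either $\mathcal K$ or $\mathcal W$.

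**Lemma 5.1.** *We have $\epsilon*\delta\in\mathcal H$. There is a map $c:\epsilon*\delta\to\mathbf 1$ inducing isomorphisms*
$$\operatorname{Map}(A,F*\epsilon)\cong\operatorname{Map}(A*\delta,F)\qquad(A\in\mathcal C_{I,J},\ F\in\mathcal C_I),\tag{9}$$
$$\operatorname{Map}(A',\delta*h)\cong\operatorname{Map}(\epsilon*A',h)\qquad(A'\in\mathcal C_J,\ h\in\mathcal H).\tag{10}$$

*Proof.* For motives, $\epsilon*\delta$ is the constant motive on $B\backslash P_J/B$, which lies in $\mathcal H$. Take $c$ to be the counit $\pi^*\pi_*\mathbf 1\to\mathbf 1$. By proper base change, $F*c$ is the counit for $F$. This gives (9).

For sheaves we prove (9) and the first assertion in four steps. Put $L=L_J$, and use bars for images in $L$. Replace $Q$ by its conjugate $u_1^{-1}Qu_1$. This changes neither $Q^+$ nor, up to translation, the categories. Now $Q\cap B=U^J$, and $QB$ is open in $P_J$. It corresponds to the locus $\chi\ne0$ in (7) for $d=e$.

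**(a) A formula for $-*\delta$.** Let $\kappa_0$ be the constant sheaf on $Q\backslash QU/U$, extended by zero, and put $\kappa=\kappa_0*\mathbf 1$. The object $\Pi\kappa$ lies in $\mathcal N_e$.

On $Q\backslash QB/U$, the map $p$ is the quotient $T\to T/\gamma(\mathbb G_m)$, up to unipotent stabilizers. So on this locus $\kappa\to p^!p_!\kappa$ is the map to coinvariants $R\to R/(1-e^\gamma)$. Its fibre is free of rank one, and Lemma 4.1 gives $\Pi\kappa\cong\delta$.

If $p_!A=0$, then $A*p^!(-)=0$ by the projection formula. Consequently
$$A*\delta\cong A*\kappa=(g_!f^*A)*\mathbf 1,\qquad G/Q\xleftarrow{f}G/U^J\xrightarrow{g}G/U.\tag{11}$$

**(b) The right adjoint.** Since $\delta$ and $\epsilon$ are supported on $P_J$, convolution with them makes sense on any finite-dimensional right $L$-torsor $Y$. So does (11), with $f:Y\to Y/\bar Q$ and $g:Y\to Y/\bar U$. As a functor from $\ker p_!$ to monodromic complexes, $-*\delta$ therefore has right adjoint
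$$\operatorname{Av}=\Pi f_*g^!.$$

Take $Y=L$, keeping track of left $\bar U$-equivariance. The complex $g^!\mathbf 1$ is a shifted free local system $\mathcal L$ on the closed subgroup $\bar B$. The map $f$ restricts to an open embedding $k:\bar B\to L/\bar Q$. Thus $\operatorname{Av}(\mathbf 1)=\Pi k_*\mathcal L$.

On $\bar B\bar Q^+/\bar Q$ the complex $k_*\mathcal L$ is already killed by $p_!$, by the proof of Lemma 4.1. So $\Pi$ does not change it there. By the mirror image of Lemma 4.1, $\operatorname{Av}(\mathbf 1)$ is a shift of $\epsilon$. Fix the shift so that $\epsilon=\operatorname{Av}(\mathbf 1)$, and let $c$ be the counit.

**(c) Averaging is convolution.** Let $F$ be monodromic on $Y/\bar U$. We claim that the map $F*\operatorname{Av}(\mathbf 1)\to\operatorname{Av}(F)$ adjoint to $F*c$ is an isomorphism.

This map is the composite of the exchange maps of $F*-$ with $\Pi$, $f_*$ and $g^!$. Those for $\Pi$ and $g^!$ are isomorphisms by base change, since $p$ and $g$ are smooth. It remains to treat $f_*$ on the object $g^!\mathbf 1$.

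Let $T_{>0}\subset T$ be the positive real part. Let $Z$ be $L$ or $L/\bar Q$, and let $x$ be a complex on $Z$ that is $\bar U$-equivariant and monodromic on the left. Then $F\boxtimes x$ descends along the contractible group $\bar UT_{>0}$. Up to a fixed shift, $F*x$ is the direct image of this descent along
$$Y\times^{\bar UT_{>0}}Z\longrightarrow Y\times^LZ.$$
This map is proper, since $L/\bar UT_{>0}$ is compact by the Iwasawa decomposition. Smooth descent and proper direct image commute with $f_*$. So the claim reduces to the Künneth isomorphism
$$F\boxtimes k_*\mathcal L\xrightarrow{\sim}(1\times k)_*(F\boxtimes\mathcal L).$$

To check it, triangulate $L/\bar Q$ compatibly with the open subset $\bar B$. Locally on $L/\bar Q$, the complex $\mathcal L$ is a finite iterated extension of $*$-extensions of constant complexes from open simplices. For each of these, both sides are the external product of $F$ with a constant complex on the closed simplex. This holds because small neighbourhoods meet an open simplex in contractible sets. The claim follows.

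We have proved (9) on every $Y$. Let $Y$ range over the preimages in $G/U^J$ of Schubert varieties in $G/P_J$. Mapping spectra in $\operatorname{Kir}_I$ are limits of those over the spaces $\mathbb G_m^j\times Y$, which are again $L$-torsors. The map (9) is compatible with pullback between these spaces. Passing to the limit proves (9).

**(d) Finiteness.** By Lemma 4.1, $\epsilon$ and $\delta$ underlie bounded constructible complexes of $R$-modules. Here $R$ acts by left and right monodromy respectively. So the stalk cohomology of $\epsilon*\delta$ is bounded and finitely generated over $R\otimes R$.

This complex is $U$-equivariant and monodromic, hence locally constant on the Bruhat cells of $P_J$. On the cell of $w$ the two actions of $R$ differ by $w$. The stalks are therefore finitely generated over $R$, which has finite global dimension, so they are perfect. Thus $\epsilon*\delta\in\mathcal H$.

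**Proof of (10), in both cases.** Apply inversion to (9) for $I=\varnothing$. This gives (10) with some map $c':\epsilon*\delta\to\mathbf 1$ in place of $c$. Take $A=\epsilon$, $A'=\delta$ and $F=h=\mathbf 1$. We see that each of $c$ and $c'$ freely generates $\operatorname{Hom}(\epsilon*\delta,\mathbf 1)$ over $\operatorname{End}(\mathbf 1)$. So they differ by a unit, and (10) holds for $c$. ∎

### 5.3 A splitting over ℤ

**Lemma 5.2.** *For $\pi:\mathrm{pt}/B\to\mathrm{pt}/P_J$, the motive $1$ is a retract of $\pi_*1$.*

*Proof.* The trace $\pi_*1\cong\pi_!\pi^!1\to1$ induces an $R^{W_J}$-linear map
$$\tau:R=\operatorname{Hom}(1,\pi_*1)\to\operatorname{End}(1)=R^{W_J}.$$
It suffices to show that $\tau$ is onto.

Pulling back the trace along $\pi$ gives the trace for $\mathrm{pr}_1:B\backslash P_J/B\to\mathrm{pt}/B$. We obtain an $R$-linear map $\tau':K_0(B\backslash P_J/B)\to R$ with $\tau'\circ\mathrm{pr}_2^*=\tau$. Since $\mathrm{pr}_1$ has a section, its trace splits, and $\tau'$ is onto.

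The derived group of the Levi subgroup is simply connected. Hence $K_0(B\backslash P_J/B)=R\otimes_{R^{W_J}}R$ through the two pullbacks [KK]. It follows that $R\cdot\tau(R)=R$. As $R$ is integral over $R^{W_J}$, the ideal $\tau(R)$ is all of $R^{W_J}$. ∎

### 5.4 Proof of Theorem A(3)

By Lemma 5.2 and the projection formula, any $A\in\mathcal K_{I,J}$ is a retract of $\pi_*\pi^*A$. Conversely, $F*\epsilon\in\mathcal K_{I,J}$ for $F\in\mathcal K_I$, because $\epsilon*\delta\in\mathcal H$. So in both cases $\mathcal C_{I,J}$ is generated by the objects $F*\epsilon$.

Lemma 5.1 and (P1) give $\epsilon*\mathcal C_J\subset\mathcal H$. Hence convolution maps $\mathcal C_{I,J}\times\mathcal C_{J,J'}$ to $\mathcal C_{I,J'}$ for finitary $J'$. In particular we have a functor
$$\alpha:\mathcal C_{I,J}\to\operatorname{Fun}_{\mathcal H}(\mathcal C_J,\mathcal C_I),\qquad A\mapsto A*-,$$
to exact $\mathcal H$-linear functors. It turns convolution into composition. We show that it is an equivalence.

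Put $r=\delta*-:\mathcal H\to\mathcal C_J$ and $l=\epsilon*-:\mathcal C_J\to\mathcal H$. By (10), $l$ is left adjoint to $r$, with $\mathcal H$-linear counit $c*-$. This is an adjunction of module functors, since over a rigid category the adjoint of a module functor is a module functor [GR, Ch. 1, §9.3]. So for any module functor $\phi:\mathcal C_J\to\mathcal C_I$ and any $F\in\mathcal C_I$, the map $c$ induces
$$\operatorname{Map}\big(\phi,\,F*l(-)\big)\cong\operatorname{Map}\big(\phi(\delta),F\big).$$
Take $\phi=\alpha(A)$ and compare with (9). This shows that $\alpha$ is an isomorphism on maps into $F*\epsilon$. As these objects generate, $\alpha$ is fully faithful.

On the motivic side, $\delta*\epsilon$ is the motive $\pi_*1$ on $P_J\backslash P_J/P_J=\mathrm{pt}/P_J$. By Lemma 5.2, the identity of $\mathcal K_J$ is an $\mathcal H$-linear retract of $rl$. This statement depends only on the module and its object $\delta$, because $l$ is the left adjoint of $r$. By Theorem A(1), it also holds for $\mathcal W_J$.

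In both cases, then, every $\phi$ is a retract of $\phi rl=\alpha(\phi(\delta)*\epsilon)$. So $\alpha$ is essentially surjective. Theorem A(1) now gives
$$\mathcal K_{I,J}\simeq\operatorname{Fun}_{K^b(\mathcal S_\varnothing)}\big(K^b(\mathcal S_J),K^b(\mathcal S_I)\big)\simeq\mathcal W_{I,J},$$
with convolution corresponding to composition on both sides. In particular $\mathcal W_{J,J}$ has a unit, and the equivalence for $I=J$ is monoidal. ∎

## 6. Mixed sheaves: proof of Theorem B

We now work in the setting of [BY], with its notation for sheaves. Let $\mathscr E_I=D^b_m(P_I\backslash G/B)$, and let $\widehat{\mathscr M}$ be the free-monodromic Hecke category of $\check G$.

Put $R_0=H^*_T(\mathrm{pt})$. Let $R_1$ be the polynomial algebra of logarithmic monodromy of $\check T$, with augmentation ideal $\mathfrak m$ and completion $\widehat R_1$. Then $R_1$ is $R_0$ with the inverse Frobenius action [BY, §5.1]. In this section $\operatorname{Hom}^\bullet$ denotes Ext groups over $\overline{\mathbb F}_q$ with their Frobenius action, and $\operatorname{Map}$ is taken over $\mathbb F_q$.

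### 6.1 The Whittaker categories

Over each Schubert variety, form the completed category of [BY, Appendix A] inside the ∞-category of pro-objects. Its homotopy category is the one in [BY]. Indeed, towers lift, and the $\lim^1$ terms vanish by the finite-dimensionality shown in the proof of [BY, Theorem A.3.2]. Take the limit of these categories under $*$-restriction. The category $\widehat{\mathscr M}$ acts on this limit by convolution.

Let $C\subset\check G/\check B$ be the big cell and $\mathcal L_\chi$ its Artin–Schreier sheaf. Let $n$ be the extension by zero of $\mathcal L_\chi\boxtimes\widetilde\delta$ from $C\times\check T$, as in [BY, §4.6]. Let $\delta_I$ be the restriction of $n$ to $\check P_I/\check U$, extended by zero.

For $d\in{}^IW$, the object $\delta_I*\widetilde\Delta_d$ is, up to shift and twist, the $!$-extension of the free-monodromic Artin–Schreier sheaf on (7). Define $\widehat{\mathscr M}_I$ as the triangulated category generated by the twists of these objects. Define $\mathscr D_I$ in the same way, using their images under the shifted direct image $\pi_\dagger$ to $\check G/\check B$.

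The other orbits carry no Whittaker sheaves, by the stabilizer argument of [BY, Lemma 4.2.1]. For finitary $I$, that lemma and [BY, Lemma A.6.1] show that our categories are those of [BY].

**Lemma 6.1.** *We have $\operatorname{Hom}^\bullet(\delta_I,\delta_I)=\widehat R_1$ and $n*\widetilde\Delta_s\cong n(1/2)$.*

*Proof.* The intersection of $C\cap\check P_I/\check B$ with a Schubert variety contracts to a point [BY, Lemma 2.3.4]. Its cohomology is therefore $\overline{\mathbb Q}_\ell$. This gives the first assertion over each Schubert variety, and hence in the limit. It also gives $\operatorname{Hom}^\bullet(\pi_\dagger n,\pi_\dagger n)=\overline{\mathbb Q}_\ell$.

Put $Z=n*\widetilde\Delta_s$. We have $n*\mathcal{IC}_s=0$ by [BY, Lemma 4.5.3]. The triangle $\mathcal{IC}_e(1/2)\to\Delta_s\to\mathcal{IC}_s$ therefore gives $\pi_\dagger n(1/2)\cong\pi_\dagger Z$.

As a pro-object, $Z$ is the limit of the tower $Z*(\widetilde\delta/\mathfrak m^k)$. The successive fibres are $(\mathfrak m^j/\mathfrak m^{j+1})\otimes\pi^\dagger\pi_\dagger Z$. Maps from $n(1/2)$ to the $j$-th fibre are the derived Frobenius invariants of $\mathfrak m^j/\mathfrak m^{j+1}$. These vanish for $j>0$, since the weight is $-2j$.

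So the isomorphism above lifts to a map $n(1/2)\to Z$. This map is an isomorphism because $\pi_\dagger$ is conservative [BY, Lemma A.3.5]. ∎

It follows that the twists of $n$ generate a module category. Restriction to $\check P_I/\check U$ is fully faithful on it, by the first assertion of Lemma 6.1. It also commutes with convolution by objects supported on $\check P_I$. This gives (P2), (P3), and $\delta_I*\widetilde\Delta_u\cong\delta_I(\ell(u)/2)$ for $u\in W_I$. Hence (P1) holds, allowing twists. Condition (P4) holds by support, as in Proposition 4.2.

For $\mathscr E_I$, with $\delta_I$ the skyscraper sheaf at the base point, the proof of Proposition 3.1 gives the same four conditions with ring $R_0$.

### 6.2 Morphisms between generators

On the equivariant side let $E_s$ be the constant sheaf on $P_s$, and use standard and costandard sheaves with even shifts. On the monodromic side let $E_s=\widetilde{\mathcal T}_s(1/2)$.

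Then (H1) and the triangles of (H2) hold, up to twists and, on the equivariant side, even shifts. For $\mathscr E_\varnothing$ these are the usual properties of standard sheaves. For $\widehat{\mathscr M}$ they follow from [BY, Theorem 5.2.1 and Appendix C].

We next check the conclusions of Step 1 of Proposition 2.1. The object $n\nabla_w$ is a twist of $n$, with an even shift on the equivariant side. This follows from the cohomology of an affine space, respectively from Lemma 6.1. On good objects, $\Gamma$ is the functor $\mathbb H$, respectively $\mathbb V'$, of [BY]. So [BY, Lemmas C.1 and C.2] give Frobenius-equivariant isomorphisms $\Gamma(E_s)\cong B_s$. Here $B_s=R\otimes_{R^s}R$ is formed with $R=R_0$, respectively $R=\widehat R_1$.

Steps 2 and 3 use only these conclusions, (P3), (P4), and the faithful action of $W$ on the domain $R$. They therefore apply here. All groups attached to good objects lie in even degrees, so no signs occur and the long exact sequences break into short ones. All structure maps are defined over $\mathbb F_q$. We obtain Frobenius-equivariant isomorphisms
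$$\operatorname{Hom}^\bullet(\delta_IE_{\underline v},\delta_IE_{\underline w})\cong\begin{cases}\operatorname{Hom}^I_{R_0}(B_{\underline v},B_{\underline w})&\text{in }\mathscr E_I,\\[2pt] \operatorname{Hom}^I_{R_1}(B_{\underline v},B_{\underline w})\otimes_{R_1}\widehat R_1&\text{in }\widehat{\mathscr M}_I,\end{cases}\tag{12}$$
compatible with composition and convolution.

In the second line we used that $\operatorname{Hom}^I$ is defined by linear conditions, so it commutes with the flat extension $R_1\to\widehat R_1$. That line lies in cohomological degree zero, and its Frobenius-finite part is $\operatorname{Hom}^I_{R_1}(B_{\underline v},B_{\underline w})$.

### 6.3 The equivalences

Choose a reduced word $\underline d$ for each $d\in{}^IW$, and fix a bound on $\ell(d)$. Let $\mathsf A_0$ and $\mathsf A_1$ be the opposite endomorphism algebras of $\bigoplus_dB_{\underline d}$, with morphisms $\operatorname{Hom}^I$ over $R_0$ and $R_1$. They are the same algebra with inverse Frobenius actions.

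Write $D_{\rm perf}(\mathsf A_i,\mathrm{Fr})$ for the triangulated subcategory of $D^b(\mathsf A_i,\mathrm{Fr})$ generated by the twists of the projective modules attached to the $B_{\underline d}$. On each geometric side, $\delta_IE_{\underline d}$ is an extension of the standard object of $d$ and standard objects of smaller length. So the twists of these objects generate the part of the category below the chosen bound.

In $\mathscr E_I$ the objects $\delta_IE_{\underline d}$ are very pure. Indeed, the proof of [BY, Corollary 3.1.8] uses only that cells map to cells with affine spaces as fibres. By the decomposition theorem, the IC sheaves are then very pure too. Thus [BY, Theorem B.2.7] applies. With (12), it identifies this part of $\mathscr E_I$ with $D_{\rm perf}(\mathsf A_0,\mathrm{Fr})$.

The category $\widehat{\mathscr M}_I$ is a module over the rigid category $D^b(\mathrm{Fr})$. For generators $F,F'$ and a finite-dimensional Frobenius module $M$, we have
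$$\operatorname{Map}(F\otimes M,F')=R\Gamma\big(\mathbb Z\,\mathrm{Fr},\,M^*\otimes R\operatorname{Hom}(F,F')\big).$$
This holds over each Schubert variety and passes to the limit. Since $\mathrm{Fr}-1$ is invertible in nonzero weights, we may replace $R\operatorname{Hom}$ by its Frobenius-finite part.

By (12), the internal endomorphism algebra of the sum of the generators, in $\operatorname{Ind}D^b(\mathrm{Fr})$, is therefore the ordinary algebra $\mathsf A_1^{\rm op}$. Morita theory over a rigid base [GR, Ch. 1, §§8–9] identifies this part of $\widehat{\mathscr M}_I$ with $D_{\rm perf}(\mathsf A_1,\mathrm{Fr})$.

Inverting Frobenius identifies the two algebraic models. In both, increasing the bound and convolving are given by derived tensor product with the bimodules of morphisms between generators. For $\mathscr E_I$ this is [BY, Proposition B.3.1 and Remark B.3.2], and for $\widehat{\mathscr M}_I$ it is part of Morita theory. These bimodules agree by (12).

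Passing to the union gives $\Phi_I$, together with natural isomorphisms
$$\Phi_I(F*h)\cong\Phi_I(F)*\Phi_\varnothing(h).$$
For $I=\varnothing$ this is the construction of [BY, §5.2], with the monoidal structure on $\mathbb V$ supplied by (3). As there, $\Phi_\varnothing$ preserves standard and costandard objects, and the two models turn $[1](1/2)$ into $(-1/2)$. Since $\Phi_I(\delta_I)=\delta_I$, the assertions about standard, costandard and Bott–Samelson objects follow.

Finally, the calculation (8) applies with $\overline{\mathbb Q}_\ell$ in place of $\mathbb Z$. It shows that the images of the generators in $D^b_m(P_I\backslash G/U)$ and in $\mathscr D_I$ have algebras
$$\mathsf A_0\otimes_{R_0}\overline{\mathbb Q}_\ell\qquad\text{and}\qquad\mathsf A_1\otimes_{R_1}\overline{\mathbb Q}_\ell.$$
The first images are very pure, and the second have morphisms only in degree zero. The same two models therefore give $\Psi_I$. In these models, forgetting equivariance and $\pi_\dagger$ are both extension of scalars. So $\Psi_I$ inherits the stated properties from $\Phi_I$. ∎
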